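\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fr}{\mathsf{f}}
\newcommand{\gd}{\mathsf{g}}
\newcommand{\ii}{\mathsf{i}}

\title{The SEIS process has a single critical value\\ when the latent stage is short or long}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SEIS process is a contact process in which a newly infected site waits an exponential time with mean $\tau$ before it becomes infectious. Because it is not attractive, Foxall defined a lower and an upper critical value, which simulations suggest are equal. We prove that they are equal on $\Z^d$, in every dimension, when $\tau\leq 0.095$ and when $\tau$ is sufficiently large, and on every infinite connected graph of bounded degree when $\tau$ is sufficiently small. We also find the exact range of parameters in which the process has an order-preserving coupling. For large $\tau$ there is no such coupling near the phase transition, and we use a signed dual and a cluster expansion instead. Intermediate values of $\tau$ remain open.
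\end{abstract}

\noindent\textbf{Keywords: }SEIS model, Contact process, Monotonicity, Cluster expansion\\
\textbf{MSC 2020: }60K35, 60J25, 92D30

\section{Introduction}
In the susceptible-exposed-infectious-susceptible (SEIS) model, an individual who catches an infection passes through a latent stage, is then infectious for a while, and finally recovers without immunity. The corresponding particle system was introduced by Foxall \cite{seis}. With no latent stage it is the contact process, for which a simple coupling shows that the survival probability increases with the infection parameter; see \cite{ips}. A latent stage breaks this coupling. A site that is infected earlier may recover earlier, and so be healthy at a time when it would otherwise have been infectious.

For this reason \cite{seis} works with two critical values, one below which the infection dies out and one above which it survives. The main qualitative result there is that on $\Z$ the two values are bounded uniformly in the latent time, and have a common limit as the latent time tends to $0$ and as it tends to $\infty$. That paper also reports simulations suggesting that the two values are equal, and asks whether the process has a monotone coupling. As far as we know, equality has not been proved for any positive latent time.

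Related models fall on both sides of this difficulty. The two-stage contact process \cite{krone,fox}, in which exposed sites can also recover, is additive, and its phase transition is known to be sharp \cite{cs}. For the contact process with temporary immunity much is now known about the supercritical regime on $\Z$ \cite{mstv}, but monotonicity of the survival probability is not. For a model in which first infections have their own rate, \cite{tz} obtains monotonicity beyond the range of the usual coupling in the totally asymmetric one-dimensional case.

Here we show that the two critical values of the SEIS process on $\Z^d$ are equal for all sufficiently short and all sufficiently long latent times. We also answer the question about couplings and improve the upper bounds of \cite{seis}.

\section{Main Results}\label{secmain}
Let $G=(V,E)$ be a finite or countable graph with maximum degree $\Delta<\infty$, and fix $\lambda,\tau>0$. Throughout we write $\gamma=1/\tau$. Each site $x$ is susceptible ($0$), exposed ($1$) or infectious ($2$), and makes the transitions
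\begin{itemize}
\item $0\to1$ at rate $\lambda n_2(x)$, where $n_2(x)$ is the number of infectious neighbours of $x$ (transmission),
\item $1\to2$ at rate $\gamma$ (onset),
\item $2\to0$ at rate $1$ (recovery).
\end{itemize}
A site is \emph{active} if it is not susceptible, and a configuration is \emph{finite} if it has finitely many active sites. We write $\eta^{x,j}$ for the configuration $\eta$ with the state of $x$ set to $j$.

As in \cite{gc,seis}, we build the process $\eta_t$ from independent Poisson processes of labels: recovery labels at rate $1$ and onset labels at rate $\gamma$ at each site, and transmission labels at rate $\lambda$ on each directed edge. Almost surely, the processes on finite subgraphs increasing to $G$ eventually agree with the process on $G$ in any bounded region of spacetime. If $\eta_0$ is finite, they eventually agree everywhere up to any fixed time.

Suppose $G$ is infinite and connected. Then any finite configuration with an active site can reach any other. To see this, make a large finite connected set infectious, and take a spanning tree rooted at a site that is to end up susceptible. Working from the leaves to the root, let each site that is not to be infectious recover, and let its parent reinfect it if it is to be exposed. So the set
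\[
\Lambda(\tau)=\{\lambda>0:\PP_{\lambda,\tau}(\eta_t\textrm{ has an active site for all }t)>0\}
\]
is the same for all finite $\eta_0$ with an active site. We say the process \emph{survives} if $\lambda\in\Lambda(\tau)$. The critical values of \cite{seis} are
\[
\lambda_c^-(\tau)=\inf\Lambda(\tau),\qquad \lambda_c^+(\tau)=\sup\big((0,\infty)\setminus\Lambda(\tau)\big).
\]

Our first result determines when there is an order-preserving coupling. Write $\eta'\leq\eta$ for the sitewise order induced by $0<1<2$. Write $\eta'\preceq\eta$ if $\eta$ is obtained from $\eta'$ by making some susceptible sites exposed.

\begin{theorem}\label{thmcouple}
On a graph with maximum degree $\Delta\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sqrt{\lambda\Delta}\leq|1-\tau^{-1/2}|$.
\item[(b)] Whenever $0<\lambda'\leq\lambda$ and $\eta_0'\preceq\eta_0$, the SEIS processes $\eta_t'$ and $\eta_t$ with parameters $(\lambda',\tau)$ and $(\lambda,\tau)$ can be coupled so that $\eta_t'\leq\eta_t$ for all $t\geq0$.
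\end{enumerate}
\end{theorem}

The relation $\preceq$ cannot be replaced by $\leq$, since an exposed site stays active for longer than an infectious one. The coupling does not come from the graphical representation, and we do not claim that it is Markov. The main idea is to compare an infectious site, not with a susceptible or an exposed site, but with a suitable linear combination of the two.

By comparison with a branching process, survival requires $\lambda\Delta>1$. So for $\tau\geq1/4$, condition (a) fails at every $\lambda$ for which the process survives. Nevertheless the extinction probability is monotone when $\tau$ is large. Let $q_T(\eta)$ be the probability that the process started from $\eta$ has no active site at time $T$.

\begin{theorem}\label{thmlong}
For each $d\geq1$ and $\lambda_*<\infty$ there is $\tau_*<\infty$ such that the following holds on every subgraph of $\Z^d$. If $\tau\geq\tau_*$, then for all $T>0$ and finite $\eta$, $q_T(\eta)$ is non-increasing in $\lambda\in(0,\lambda_*]$. For such $\lambda$ it is also non-increasing in $\eta$ with respect to $\preceq$.
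\end{theorem}

The proof writes the effect of one extra exposed site as an integral over the histories of a dual with signed weights, and shows by a cluster expansion that the positive weights win. Signed duals are classical \cite{hs}; see \cite{gm} for a recent application to spin systems that are not monotone. The positivity criterion we use is that of Koteck\'y and Preiss \cite{kp}.

Both theorems cover only a bounded range of $\lambda$, so we need survival above that range.

\begin{theorem}\label{thmquant}
On every infinite connected graph of bounded degree, and for every $\tau$, the process survives if $\lambda\geq1000$. On $\Z^d$, for $\tau\leq1/4$, it survives if
\[
d\lambda\geq2+\frac{10\tau}{3(1-2\tau)}.
\]
\end{theorem}

The first bound makes the uniform bound of \cite{seis} explicit and extends it to all graphs. It uses a block construction \cite{ten} modelled on the one in \cite{seis}, and we have not optimized the constant. The second bound rests on an inequality of Holley and Liggett \cite{hl}. On $\Z$ with $\tau\leq1/10$ it gives $\lambda_c^+(\tau)<2.42$, compared with the computer-assisted bound $6.875$ of \cite{seis}.

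Combining these results gives our main theorem.

\begin{theorem}\label{thmqual}
We have $\lambda_c^-(\tau)=\lambda_c^+(\tau)$ in each of the following cases:
\begin{itemize}
\item $G=\Z^d$, for any $d\geq1$, and $\tau\leq(1+\sqrt5)^{-2}=0.0954\ldots$;
\item $G$ is an infinite connected subgraph of $\Z^d$ and $\tau\geq\tau_d$, where $\tau_d<\infty$ depends only on $d$;
\item $G$ is any infinite connected graph with maximum degree $\Delta$, and $\tau\leq(1+\sqrt{1000\Delta})^{-2}$.
\end{itemize}
\end{theorem}

On $\Z$, the two limits identified in \cite{seis} are therefore limits of a single critical value. We have not been able to prove equality for every $\tau$, even on $\Z$, and the value of $\tau_d$ that our proof gives is very large. By Theorem \ref{thmcouple}, a coupling as in (b) cannot close the gap.

Sections \ref{seccouple}, \ref{seclong}, \ref{secquant} and \ref{secqual} contain the proofs of the four theorems, in order.

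\section{Theorem \ref{thmcouple}: Monotone Couplings}\label{seccouple}
We first find a cone of functions that the semigroup preserves, then use it to construct the coupling, and finally show that (a) is necessary.

\subsection{An invariant cone}
Assume (a) and put $b=\sqrt{\lambda\Delta}$. If $\sqrt\gamma\geq1+b$ let $\theta=b/(1+b)$, and if $\sqrt\gamma\leq1-b$ let $\theta=-b/(1-b)$. In both cases $\theta<1$ and
\begin{equation}\label{theta}
\gamma\theta(1-\theta)-\theta-(1-\theta)u\geq0\qquad\textrm{for }0\leq u\leq b^2.
\end{equation}
Indeed, the left side decreases in $u$. At $u=b^2$ it equals $b[\gamma-(1+b)^2]/(1+b)^2$ in the first case and $b[(1-b)^2-\gamma]/(1-b)^2$ in the second.

Let $G$ be finite. For a function $f$ of the configuration, define
\[
D_xf(\eta)=f(\eta^{x,1})-f(\eta^{x,0}),\qquad
C_xf(\eta)=f(\eta^{x,2})-(1-\theta)f(\eta^{x,0})-\theta f(\eta^{x,1}).
\]
Let $\mathcal K$ be the set of $f$ with $D_xf\geq0$ and $C_xf\geq0$ for all $x$. Since $C_xf=f(\eta^{x,2})-f(\eta^{x,1})+(1-\theta)D_xf$, every function that is increasing for $\leq$ lies in $\mathcal K$. Write $L^\lambda$ and $P_t^\lambda$ for the generator and the semigroup.

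\begin{lemma}\label{cone}
If $f\in\mathcal K$ and $\lambda'\leq\lambda$, then $P_t^\lambda f\in\mathcal K$ and $P_t^{\lambda'}f\leq P_t^\lambda f$.
\end{lemma}

\begin{proof}
Fix $x$ and write $f_j(\eta)=f(\eta^{x,j})$. Let $L=L^\lambda$, let $L_x$ be the generator of the SEIS process on $G$ with $x$ removed, and put
\[
u=\lambda n_2(x),\qquad s=\lambda\sum_{y\sim x,\ \eta(y)=0}D_yf(\eta^{x,2}).
\]
For any function $f$,
\[
(Lf)_0=L_xf_0+u(f_1-f_0),\quad (Lf)_1=L_xf_1+\gamma(f_2-f_1),\quad (Lf)_2=L_xf_2+f_0-f_2+s.
\]
Taking linear combinations gives
\begin{align*}
D_xLf&=L_xD_xf-\big(u+\gamma(1-\theta)\big)D_xf+\gamma C_xf,\\
C_xLf&=L_xC_xf-(1+\gamma\theta)C_xf+\big(\gamma\theta(1-\theta)-\theta-(1-\theta)u\big)D_xf+s.
\end{align*}
So the numbers $D_xP_t^\lambda f(\eta)$ and $C_xP_t^\lambda f(\eta)$, indexed by $x$ and the configuration off $x$, solve a finite linear system of differential equations. By \eqref{theta} its off-diagonal coefficients are non-negative. Such a system preserves non-negativity, which proves the first claim. The second follows from
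\begin{equation}\label{duhamel}
P_t^\lambda f-P_t^{\lambda'}f=(\lambda-\lambda')\int_0^tP_r^{\lambda'}\Big[\sum_x\mathbf 1(\eta(x)=0)\,n_2(x)\,D_xP_{t-r}^\lambda f\Big]\,dr,
\end{equation}
which holds for every $f$ and all parameter values.
\end{proof}

\subsection{Existence of the coupling}
We keep $G$ finite for the moment. Call a function $F(\zeta_0,\dots,\zeta_k)$ of several configurations \emph{admissible} if it is increasing in each of $\zeta_0,\dots,\zeta_{k-1}$ and lies in $\mathcal K$ as a function of $\zeta_k$. By Lemma \ref{cone}, applying $P_t^\lambda$ in the last argument preserves admissibility.

Setting the last two arguments equal also preserves it. To check this, suppose those arguments agree off $x$, and write $F(i,j)$ for the value when their states at $x$ are $i$ and $j$. Then $F(1,1)\geq F(1,0)\geq F(0,0)$, and
\[
F(2,2)\geq F(1,2)\geq(1-\theta)F(1,0)+\theta F(1,1)\geq(1-\theta)F(0,0)+\theta F(1,1).
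\]

Now let $0=t_0<\dots<t_n$, and let $F_n$ be an increasing function of $n+1$ configurations. Define recursively
\[
F_{k-1}(\zeta_0,\dots,\zeta_{k-1})=\big[P^\lambda_{t_k-t_{k-1}}F_k(\zeta_0,\dots,\zeta_{k-1},\cdot)\big](\zeta_{k-1}),
\]
and define $F_k'$ in the same way with $\lambda'$ in place of $\lambda$. Every $F_k$ is admissible, so Lemma \ref{cone} and backward induction give $F_k'\leq F_k$. Since $D_xF_0\geq0$ for all $x$ and $\eta_0'\preceq\eta_0$,
\[
\EE F_n(\eta'_{t_0},\dots,\eta'_{t_n})=F_0'(\eta_0')\leq F_0(\eta_0')\leq F_0(\eta_0)=\EE F_n(\eta_{t_0},\dots,\eta_{t_n}).
\]
By finite approximation the same inequality holds on infinite graphs, for increasing $F_n$ that depend on finitely many sites. So the laws of the two processes at rational times are stochastically ordered on the compact space $\{0,1,2\}^{V\times\mathbb Q_+}$. Strassen's theorem (see \cite[Theorem II.2.4]{ips}) gives a coupling with $\eta_t'\leq\eta_t$ at all rational times, and hence at all times by right-continuity. Thus (a) implies (b).

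\subsection{Necessity of the condition}
Let $x$ have degree $\Delta$, and take $\lambda'=\lambda$. Start both processes with the neighbours of $x$ infectious and the remaining sites susceptible, except that $\eta_0(x)=1$. Consider the increasing event that every neighbour of $x$ is infectious throughout $[0,t]$ and $x$ is active at time $t$.

Its probability is $e^{-\Delta t}$ times the probability that the chain $0\to1\to2\to0$ with rates $u=\lambda\Delta$, $\gamma$ and $1$ is not in state $0$ at time $t$. Let $N(t)$ be the latter probability for the chain started from $1$, minus that for the chain started from $0$. Let $\beta(t)$ be the corresponding difference for the probability of state $2$. Then (b) forces $N\geq0$. We have
\[
N'=-uN-\beta,\qquad \beta'=\gamma N-(1+\gamma)\beta,\qquad N(0)=1,\quad\beta(0)=0,
\]
so $W=e^{ut}N$ satisfies
\[
W''+(1+\gamma-u)W'+\gamma W=0,\qquad W(0)=1,\quad W'(0)=0.
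\]
If (a) fails then $1+\gamma-u<2\sqrt\gamma$. If $|1+\gamma-u|<2\sqrt\gamma$, then $W$ oscillates. Otherwise $1+\gamma-u<0$, and $W'$ is negative and decreasing for as long as $W>0$. In both cases $W$ takes negative values, so (b) fails. This completes the proof of Theorem \ref{thmcouple}.

\section{Theorem \ref{thmlong}: Monotonicity for Large Latent Time}\label{seclong}
By finite approximation we may assume that $G$ is a finite subgraph of $\Z^d$. It is enough to find $\tau_*$, depending only on $d$ and $\lambda_*$, such that
\begin{equation}\label{goal}
q_T(\eta)-q_T(\eta^{x,1})\geq0\qquad\textrm{whenever }\eta(x)=0,\ \lambda\leq\lambda_*,\ \tau\geq\tau_*.
\end{equation}
Monotonicity in $\lambda$ then follows from \eqref{duhamel}, with $f$ the indicator of the configuration with no active site. We fix $T$, $\eta$ and $x$ for the rest of the section.

\subsection{A signed dual}
In this section time runs backwards, so that time $t$ corresponds to time $T-t$ for the SEIS process.

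\begin{definition}
A \emph{history} assigns to each site $y$ finitely many disjoint subintervals of $(0,T]$, called its \emph{episodes}. Each remaining interval has a \emph{status}, either $\gd$ (guarded) or $\fr$ (free). The rules are as follows.
\begin{itemize}
\item Every site begins with status $\gd$.
\item If $\eta(y)=2$, the last episode of $y$ ends at $T$ and is called \emph{terminal}. All other episodes end before $T$ and are called \emph{ordinary}.
\item If $\eta(y)=1$, the last status of $y$ is $\fr$.
\end{itemize}
\end{definition}

Let $n_y(t)$ be the number of neighbours of $y$ that are guarded at time $t$. A site that is in an episode is not guarded. The \emph{type} of an ordinary episode is the pair of statuses before and after it. An episode $J$ of $y$ that starts at time $s$ has weight
\[
c_J\,e^{-\kappa_J|J|}\,X_J,\qquad X_J=\exp\Big(-\lambda\int_Jn_y(t)\,dt\Big),
\]
where $c_J$ and $\kappa_J$ are given in the following table.
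\[
\begin{array}{c|ccccc}
&\textrm{exit}&\textrm{entry}&\textrm{loop}&\textrm{loop}&\textrm{terminal}\\
&(\gd,\fr)&(\fr,\gd)&(\gd,\gd)&(\fr,\fr)&\\ \hline
c_J&\gamma&\gamma\lambda n_y(s)&-\gamma&-\gamma\lambda n_y(s)&1\\
\kappa_J&1+\gamma&1+\gamma&1+\gamma&1+\gamma&1
\end{array}
\]
The weight $w(\omega)$ of a history $\omega$ is the product of the weights of its episodes. Only loops contribute negative factors. We integrate over histories using counting measure for the number and types of episodes and Lebesgue measure for their endpoints, other than the endpoint $T$ of a terminal episode.

\begin{lemma}\label{dual}
The integral of $w$ over all histories converges absolutely and equals $q_T(\eta)$.
\end{lemma}

\begin{proof}
Let $e_j$ be the indicator of state $j$. Associate with $\fr$, $\gd$ and a third symbol $\ii$ the functions $1$, $e_0$ and $e_2$. For $\xi\in\{\fr,\gd,\ii\}^V$ let $H_\xi$ be the product over sites of the associated functions. Then $q_T=e^{TL}H_\xi$ with $\xi\equiv\gd$.

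The onset and recovery terms of $L$ act on a single factor by
\[
1\mapsto0,\qquad e_0\mapsto e_2,\qquad e_2\mapsto\gamma e_1-e_2=\gamma\cdot1-\gamma e_0-(1+\gamma)e_2.
\]
The term for transmission from $y$ to $z$ vanishes unless $\xi(z)=\gd$. In that case it multiplies the factor at $y$ by $-\lambda e_2$.

So $LH_\xi=\sum_{\xi'}A(\xi,\xi')H_{\xi'}$ for a finite matrix $A$. Its off-diagonal entries correspond to changes at a single site $y$:
\[
\gd\to\ii:\ 1,\qquad \fr\to\ii:\ -\lambda n_y,\qquad \ii\to\fr:\ \gamma,\qquad \ii\to\gd:\ -\gamma.
\]
Its diagonal entry is the sum of $-(1+\gamma+\lambda n_y)$ over the sites with $\xi(y)=\ii$. Expanding $e^{TA}$ in the off-diagonal entries gives an absolutely convergent integral over paths. The intervals spent in $\ii$ are the ordinary episodes, with the stated weights. Evaluating at $\eta$ allows a final symbol $\fr$ or $\gd$ where $\eta(y)=0$, and only $\fr$ where $\eta(y)=1$. This proves the lemma when $\eta$ has no infectious site.

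In general, first condition on the first recovery times $R_y$ of the sites with $\eta(y)=2$. These are independent with density $e^{-r}$, and extinction by time $T$ requires $R_y<T$. In the backward expansion, at time $T-R_y$ the factor at $y$ is evaluated at state $0$, which allows $\fr$ and $\gd$ but not $\ii$. From then on $y$ is frozen in the infectious state and contributes $-\lambda n_y$ to the diagonal. Integrating over $R_y$ gives the terminal episode.
\end{proof}

The histories for $\eta^{x,1}$ are the histories for $\eta$ in which $x$ ends free, and they have the same weights. Hence
\begin{equation}\label{diff}
q_T(\eta)-q_T(\eta^{x,1})=\int_{\mathcal H}w,
\end{equation}
where $\mathcal H$ is the set of histories for $\eta$ in which $x$ ends guarded. From now on all histories are taken in $\mathcal H$.

\subsection{Good and bad blocks}
Let $m$ be a positive multiple of $5$, to be chosen later, and let $\ell=m^{d+1}$. Partition $\Z^d\times[0,\infty)$ into \emph{blocks}, each the product of a cube of $m^d$ sites and a time interval of length $m\ell$. Only their parts in $V\times(0,T]$ will matter. Blocks are indexed by points of $\Z^{d+1}$, and the distance between two blocks is the sup distance between their indices. The \emph{load} of a region is the total length of the parts of episodes that lie in it.

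\begin{definition}\label{defbad}
A block is \emph{bad} if
\begin{enumerate}
\item a loop starts in it, or
\item three or more ordinary episodes of one site start in it, or
\item its load exceeds $\ell$.
\end{enumerate}
Otherwise it is \emph{good}. A history is \emph{good} if all its blocks are good.
\end{definition}

A good history has $w\geq0$. A good block meets at most four episodes of each site: two ordinary ones and one terminal one that start in it, and one already in progress.

We can regard a history as a piecewise constant function on $V\times(0,T]$, whose value is the current status or the type of the current episode, with ``terminal'' counted as a type. The rules defining $\mathcal H$ are then local, and whether a block is bad depends only on the history in that block. Assign each $c_J$ to the block in which $J$ starts, and split the exponentials according to time. This writes $w$ as a product of factors, one for each block, each depending only on the history within distance $1$ of its block.

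For a finite set $S$ of blocks, let $S^+$ be the set of blocks within distance $1$ of $S$. Let $w_S$ be the product of the factors of the blocks within distance $2$ of $S$. Fix the history outside $S^+$. For $B\subset S^+$, let $Z_S(B)$ be the integral of $w_S$ over those completions of the history whose set of bad blocks in $S^+$ is exactly $B$.

\begin{lemma}\label{repair}
Given $d$, $\lambda_*$ and $\epsilon>0$, there are $m$ and $\gamma_*>0$ with the following property. Suppose $\lambda\leq\lambda_*$ and $\gamma\leq\gamma_*$, and suppose all blocks outside $S^+$ within distance $4$ of $S$ are good. Then
\[
|Z_S(S)|\leq\epsilon^{|S|}Z_S(\emptyset).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{repair}}
Let $\omega$ be a completion whose set of bad blocks in $S^+$ is $S$. We repair it to a completion $\omega'$ with no bad block in $S^+$, compare the two weights, and integrate over all $\omega$ with a given repair. The repair only enlarges the guarded set. This can decrease the factors $X_J$, so we also shorten the nearby episodes, stopping at a shell where the load is small.

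\medskip\noindent\textbf{Choice of a shell.} Let $\widehat S$ be the union of the blocks in $S$. Let $U_r$ be the set of points within distance $r$ of $\widehat S$ in the metric $\max(\|y-y'\|_\infty,|t-t'|/\ell)$. Up to its boundary, $U_m$ is covered by the blocks of $S^+$.

An episode cannot run through the whole duration of a good block. So a part of an episode that lies in good blocks meets at most two of them, and has length at most $2\ell$. It follows that
\begin{equation}\label{reach}
\textrm{an episode that meets $U_r$, $0\leq r\leq m$, is contained in $U_{r+2}$.}
\end{equation}
Put $M=4m^d|S^+|$, and note that $M\leq4\cdot3^{d+1}m^d|S|$. The $m/5$ shells $U_{r+5}\setminus U_r$, for $r=0,5,\dots,m-5$, are disjoint and lie in good blocks of $S^+$. So one of them has load at most
\[
5\ell|S^+|/m\leq2M.
\]
Fix the least such $r$.

\medskip\noindent\textbf{Deletion.} Take a site $y$ and a maximal time interval $I$ with $\{y\}\times I\subset\widehat S$. Let $J_1,\dots,J_n$ be the ordinary episodes of $y$ that start in $I$. Let $\sigma_0,\dots,\sigma_n$ be the statuses before, between and after them.

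If all the $\sigma_i$ are $\fr$, delete all these episodes and make $y$ free in their place. Otherwise let $a$ and $b$ be the first and last indices $i$ with $\sigma_i=\gd$. Keep the entry $J_a$ if $a\geq1$, keep the exit $J_{b+1}$ if $b<n$, and delete the others. Make $y$ guarded from the start of the interval with status $\sigma_a$ to the end of the interval with status $\sigma_b$, and make it free in place of the remaining deleted episodes. Do this for every $y$ and $I$.

\medskip\noindent\textbf{Shortening.} For each remaining episode $J$ that meets $U_r$, reduce its length by $k_J=\lfloor|J|\rfloor$. If $J$ is ordinary, keep its start fixed and extend the status that follows it. If $J$ is terminal, keep its end at $T$ and extend the status that precedes it. Put $k_J=0$ for all other episodes, and call the resulting history $\omega'$.

\medskip\noindent\textbf{Properties of the repair.} The episodes that are kept retain their types, and the first and last status of each site are unchanged, so $\omega'\in\mathcal H$. By \eqref{reach}, $\omega'=\omega$ outside $U_{r+2}$. Every point that is guarded in $\omega$ is guarded in $\omega'$.

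All blocks of $S^+$ are good in $\omega'$. In a block of $S$, no loop starts and each site has at most two ordinary episodes starting. Every episode meeting such a block now has length less than $1$, so the load is at most $4m^d\leq\ell$. In the other blocks of $S^+$, the same ordinary episodes start as before and the load has not increased. In particular, at most $M$ episodes of $\omega'$ meet $S^+$.

\medskip\noindent\textbf{Comparison of weights.} In passing from $\omega$ to $\omega'$, the numbers $n_y(t)$ can only increase, and they change only in $U_{r+3}$. So $|c_J|$ does not decrease for any episode that is kept. For the factors $X_J$ of these episodes, which are at most $1$ in $\omega$, there are three cases.
\begin{itemize}
\item If $J$ meets $U_r$ in $\omega$, its new length is less than $1$, so $X_J\geq e^{-2d\lambda_*}$ in $\omega'$. There are at most $M$ such episodes.
\item If $J$ meets $U_{r+3}$ but not $U_r$, then by \eqref{reach} it lies in the chosen shell. The product of these factors in $\omega'$ is at least $e^{-2d\lambda_*\cdot2M}$.
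\item Otherwise $X_J$ is unchanged.
\end{itemize}
Shortening $J$ multiplies $e^{-\kappa_J|J|}$ by at least $e^{k_J}$. A deleted episode has absolute weight at most $c\gamma e^{-|J|}$, where $c=1+2d\lambda_*$. Therefore
\begin{equation}\label{compare}
|w_S(\omega)|\leq w_S(\omega')\,e^{6d\lambda_*M}\prod_{J\textrm{ kept}}e^{-k_J}\prod_{J\textrm{ deleted}}c\gamma e^{-|J|}.
\end{equation}

\medskip\noindent\textbf{Integration.} Let $N$ be the number of deleted episodes. A block of $S$ that is bad for reason 1 or 2 of Definition \ref{defbad} contains the start of a deleted episode. A block that is bad for reason 3 has load more than $\ell$. Every episode meeting $\widehat S$ is either deleted, or kept with original length less than $k_J+1$. Hence
\[
\ell|S|\leq\ell N+\sum_{J\textrm{ deleted}}|J|+\sum_{J\textrm{ kept}}k_J+M.
\]
Using this in \eqref{compare} gives
\[
|w_S(\omega)|\leq w_S(\omega')\,e^{-\ell|S|/2+(6d\lambda_*+1/2)M}\prod_{J\textrm{ kept}}e^{-k_J/2}\prod_{J\textrm{ deleted}}c\gamma e^{\ell/2}e^{-|J|/2}.
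\]
The history $\omega$ can be recovered from $\omega'$, the integers $k_J$, and the sites, starts, lengths and types of the deleted episodes. This change of variables preserves Lebesgue measure, since shortening translates an endpoint by an integer.

Summing over the $k_J$, of which at most $M$ can be non-zero, gives at most $(1-e^{-1/2})^{-M}\leq e^M$. A deleted episode has one of four types and starts in $\widehat S$, whose total length is at most $\ell^2|S|$. So integrating over all unordered families of deleted episodes gives at most $\exp(8c\gamma e^{\ell/2}\ell^2|S|)$. Altogether,
\[
|Z_S(S)|\leq Z_S(\emptyset)\exp\Big\{|S|\Big(-\frac{m^{d+1}}2+4\cdot3^{d+1}\Big(6d\lambda_*+\frac32\Big)m^d+8c\gamma\ell^2e^{\ell/2}\Big)\Big\}.
\]
Choose $m$ so that the first two terms in the round brackets sum to at most $\log\epsilon-1$. Then choose $\gamma_*$ so that the third term is at most $1$. This proves Lemma \ref{repair}.

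\subsection{Cluster expansion}
Join two blocks if their distance is at most $4$, and call a non-empty connected set of blocks a \emph{polymer}. Two polymers are \emph{compatible} if their distance is at least $5$. The bad blocks of a history split uniquely into pairwise compatible polymers.

For a good history $\omega$ put $\zeta_S(\omega)=Z_S(S)/Z_S(\emptyset)$, computed from the part of $\omega$ outside $S^+$, with $0/0=0$. By Lemma \ref{repair}, $|\zeta_S|\leq\epsilon^{|S|}$.

Let $S_1,\dots,S_n$ be pairwise compatible. The products $w_{S_i}$ have no factor in common. The product $w_{S_i}$ does not depend on the history in $S_j^+$ for $j\neq i$, and the remaining factors of $w$ do not depend on the history in any $S_i^+$. So we may integrate separately over each $S_i^+$, which gives
\[
\int_{\{\textrm{bad set}\,=\,S_1\cup\dots\cup S_n\}}w=\int_{\textrm{good}}w\,\prod_{i=1}^n\zeta_{S_i}.
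\]
Summing over the finitely many compatible families, including the empty one, we obtain
\begin{equation}\label{polymer}
\int_{\mathcal H}w=\int_{\textrm{good}}w\;\Xi,\qquad \Xi=\sum_{\{S_1,\dots,S_n\}\textrm{ compatible}}\ \prod_{i=1}^n\zeta_{S_i}.
\end{equation}

The theorem of \cite{kp} states that $\Xi\neq0$ provided that, for every polymer $S$,
\begin{equation}\label{kp}
\sum_{S'\textrm{ not compatible with }S}|\zeta_{S'}|\,e^{|S'|}\leq|S|.
\end{equation}
Let $D=9^{d+1}$. At most $(eD)^k$ polymers of size $k$ contain a given block, and a polymer that is not compatible with $S$ contains one of at most $D|S|$ blocks. So the left side of \eqref{kp} is at most $D|S|\sum_{k\geq1}(e^2D\epsilon)^k$, and \eqref{kp} holds if we take $\epsilon=(2e^2D^2)^{-1}$.

Condition \eqref{kp} still holds when all the $\zeta_S$ are multiplied by a number $t\in[0,1]$. Since $\Xi$ is real and equals $1$ at $t=0$, it follows that $\Xi>0$. Now \eqref{diff} and \eqref{polymer} give \eqref{goal} with $\tau_*=1/\gamma_*$, and Theorem \ref{thmlong} is proved.

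\section{Theorem \ref{thmquant}: Quantitative Estimates}\label{secquant}
We prove the two bounds separately. Time runs forwards again.

\subsection{A bound for all $\tau$}
The graph contains an infinite self-avoiding path $v_0,v_1,\dots$. Let $P_j=\{v_{2j},v_{2j+1}\}$, and call this pair active if one of its sites is. Let $\lambda\geq1000$ and $T=6(\tau+1/\lambda)$.

\begin{lemma}\label{block}
For each site of $P_j\cup P_{j+1}$ there is an event of probability at least $0.89$, determined by the labels within $P_j\cup P_{j+1}$ during $[0,T]$, with the following property. If that site is active at time $0$ and the event occurs, then $P_j$ and $P_{j+1}$ are both active at time $T$.
\end{lemma}

\begin{proof}
Let $x,y$ be neighbours and let $t$ be a stopping time. Let $t^\star$ be the time of the first onset label at $x$ after $t$. Let $a_1$ and $a_2$ be the times of the first transmission labels from $x$ to $y$ after $t$ and after $t^\star$, respectively. Say that the \emph{test} $(x,y,t)$ fails if there is a recovery label at $x$ in $(t,a_1\wedge T]$ or in $(t^\star,a_2\wedge T]$. Given the past, this has probability at most $2/(1+\lambda)$.

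Suppose $x$ is active at time $t$ and the test is passed. Put $i=1$ if $x$ is infectious at time $t$, and $i=2$ if it is exposed. Then $x$ stays active until $a_i\wedge T$, and if $a_i\leq T$ then $y$ is active at time $a_i$. This is true whatever happens elsewhere.

Number the four sites $0,1,2,3$ along the path. By symmetry the given site is $0$ or $1$. If it is $0$, perform the test $(0,1,0)$, the tests $(1,2,t)$ at the two resulting times $a_i$, and the tests $(2,3,t)$ at the four times resulting from those. If it is $1$, perform $(1,0,0)$, $(1,2,0)$, and the tests $(2,3,t)$ at the two times resulting from $(1,2,0)$.

In addition, perform $(x,y,t)$ whenever $\{x,y\}$ is one of the two pairs and $t\leq T$ is the time of the first recovery label at $y$ after time $0$ or after some onset label at $y$. These times include all actual recoveries of $y$. The expected number of tests is at most
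\[
7+4\big(1+\min(T,T/\tau)\big)\leq36.
\]
Our event is that all tests are passed and that the tests $(2,3,t)$ in the first list all begin by time $T$. The latest of these begins at a sum of at most two independent exponentials of mean $\tau$ and two of mean $1/\lambda$. So the event fails with probability at most $72/1001+14e^{-6}<0.11$.

On this event, each pair $\{x,y\}$ has a time $t\leq T$ at which $x$ is active and the test $(x,y,t)$ is performed. Suppose the pair first becomes inactive after $t$ at a time $s\leq T$, when one site $x'$ recovers while the other site $y'$ is susceptible. Let $t'$ be the last recovery time of $y'$ in $(t,s)$. If there is none, then $y'=y$ and we put $t'=t$. Then $y'$ is susceptible throughout $[t',s]$, and $x'$ is active throughout $[t',s)$. This is impossible, since the test $(x',y',t')$ was passed.
\end{proof}

For $j,n\geq0$ with $j+n$ even, call $(j,n)$ wet if $P_j\cup P_{j+1}$ has an active site at time $nT$. For fixed $n$ these sets of four sites are disjoint. So by Lemma \ref{block}, if $v_0$ is initially active, the wet points dominate the cluster of $(0,0)$ in oriented site percolation on $\{j\geq0\}$ with parameter $0.89$ and steps $(\pm1,1)$.

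Now group each point $(j,n)$ with even coordinates together with $(j+1,n+1)$. If both are open, then $(j,n+2)$ and $(j+2,n+2)$ can be reached from $(j,n)$. The groups form an oriented site percolation on a full quadrant, with parameter $0.89^2>3/4$. The critical value of that model is at most $3/4$ \cite{lig95}, so the process survives.

\subsection{A bound for small $\tau$}
Let $\mu$ be the law of the stationary renewal set $\xi\subset\Z$ whose gaps $Y$ satisfy
\[
\PP(Y>n)=\frac{4^{-n}}{n+1}\binom{2n}{n},\qquad n\geq0.
\]
For finite $A\subset\Z$ put $h(A)=\mu(\xi\cap A\neq\emptyset)$ and
\[
\nabla_x(A)=h(A\cup\{x\})-h(A\setminus\{x\})=\mu\big(x\in\xi,\ \xi\cap(A\setminus\{x\})=\emptyset\big).
\]
Holley and Liggett \cite{hl} (see also \cite[Section VI.1]{ips}) proved that $h$ is subharmonic for the contact process with parameter $2$. That is, for every finite $A$,
\begin{equation}\label{hl}
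\sum_{x\in A}\nabla_x(A)\leq2\sum_{x\in A}\ \sum_{y\sim x,\ y\notin A}\nabla_y(A).
\end{equation}
We also need the bound
\begin{equation}\label{harnack}
\sum_{y\sim x,\ y\notin A}\nabla_y(A)\leq\frac43\nabla_x(A)\qquad\textrm{for }x\in A.
\end{equation}
To prove it, let $\varphi(n)=\PP(Y=n)=\frac{3}{2n+2}\PP(Y\geq n)$. This is decreasing, with $\varphi(1)=3/4$ and $\varphi(2)=1/8$. Take a set $\xi$ counted on the left of \eqref{harnack} and add the point $x$, obtaining a set counted by $\nabla_x(A)$. If exactly one neighbour of $x$ is in $\xi$, then $\xi$ is counted once, and the ratio of its old weight to its new weight is $\varphi(n+1)/(\varphi(1)\varphi(n))\leq4/3$ for some $n$. If both are, it is counted twice, and the ratio is $\varphi(2)/\varphi(1)^2=2/9$.

Let $\gamma\geq4$ and $p=(3\gamma-6)/(3\gamma-1)$. The hypothesis of the theorem is then $d\lambda p\geq2$. For a finite configuration $\zeta$ on $\Z$, let $A$ contain every infectious site, and each exposed site independently with probability $p$. Put $\Phi(\zeta)=\EE h(A)$, which is increasing for $\leq$.

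Following the projection argument of \cite{hl}, associate with a finite configuration $\eta$ on $\Z^d$ the configuration
\[
\zeta(k)=\max\{\eta(z):z_1+\dots+z_d=k\}
\]
on $\Z$. A coordinate $\zeta(k)$ goes from $0$ to $1$ at rate at least $d\lambda n_2(k)$, with $n_2$ computed in $\zeta$. It goes from $1$ to $2$ at rate at least $\gamma$, and leaves $2$ at rate at most $1$. There are no other transitions. So the drift of $\Phi(\zeta_t)$ is at least
\begin{equation}\label{drift}
\EE\Big[\gamma(1-p)\sum_{\zeta(x)=1}\nabla_x-\sum_{\zeta(x)=2}\nabla_x+2\sum_{\zeta(y)=0}n_2(y)\nabla_y\Big],
\end{equation}
where $\nabla_x=\nabla_x(A)$.

Let $k_x$ be the number of neighbours of $x$ in $A$. Both $\nabla_x$ and $k_x$ are independent of whether $x\in A$. Take expectations in \eqref{hl}. On the right, bound the terms with $x$ exposed using \eqref{harnack}, noting that there are no such terms when $k_x=2$. For the terms with $x$ infectious and $y$ exposed, use $n_2(y)\leq k_y$. The result is
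\[
\EE\Big[\sum_{\zeta(x)=2}\nabla_x+p\sum_{\zeta(x)=1}\nabla_x\Big]\leq
\EE\Big[2\sum_{\zeta(y)=0}n_2(y)\nabla_y+\sum_{\zeta(x)=1}\Big(\frac83p\,\mathbf 1(k_x\leq1)+2(1-p)k_x\Big)\nabla_x\Big].
\]
Thus \eqref{drift} is non-negative provided that
\[
\gamma(1-p)+p\geq\frac83p\,\mathbf 1(k\leq1)+2(1-p)k\qquad\textrm{for }k=0,1,2.
\]
By the choice of $p$ there is equality for $k=1$, and this implies the case $k=0$. The case $k=2$ holds because $\gamma\geq4$.

So $\Phi(\zeta_t)$ is a submartingale with values in $[0,1]$ that vanishes after extinction. The survival probability is therefore at least $\Phi(\zeta_0)>0$. This completes the proof of Theorem \ref{thmquant}.

\section{Theorem \ref{thmqual}: Equality of the Critical Values}\label{secqual}
Suppose that $[\lambda_*,\infty)\subset\Lambda(\tau)$, and that the survival probability from a single exposed site is non-decreasing in $\lambda\in(0,\lambda_*]$. Then $\Lambda(\tau)$ is a half-line, and $\lambda_c^-(\tau)=\lambda_c^+(\tau)$. It remains to choose $\lambda_*$ in each of the three cases.

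In the first case take $\lambda_*=5/(2d)$. Since $\tau<1/10$, we have $2+10\tau/(3(1-2\tau))<5/2$, so Theorem \ref{thmquant} gives survival for $\lambda\geq\lambda_*$. Since $\sqrt{\lambda_*\Delta}=\sqrt5\leq\tau^{-1/2}-1$, Theorem \ref{thmcouple} gives monotonicity on $(0,\lambda_*]$.

In the other two cases take $\lambda_*=1000$, so that Theorem \ref{thmquant} again gives survival for $\lambda\geq\lambda_*$. In the second case, let $\tau_d$ be the value $\tau_*$ of Theorem \ref{thmlong}; monotonicity follows on letting $T\to\infty$. In the third case $\sqrt{\lambda_*\Delta}\leq\tau^{-1/2}-1$, and monotonicity follows from Theorem \ref{thmcouple}. \qed

\end{document}
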